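# A short proof of the Fan–Wang theorem on spiked sample eigenstructure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Wang determined the asymptotic behaviour of the leading sample eigenvalues and eigenvectors in a spiked covariance model with $p/(n\lambda_j)$ bounded. We prove their whole theorem, with the same hypotheses and rates, from one linear identity with $m$ rows. Row $j$ gives the $j$th eigenvalue and the other rows give its eigenvector. The spikes may be bounded or may diverge at unrelated rates. The same identity removes the unspecified correction from their central limit theorem for the eigenvector's direction whenever $\lambda_j\to\infty$.

## 1. The theorem

Let $n\to\infty$ with $m$ fixed. In the population eigenbasis, the $n\times p$ data matrix is $X=Z\Lambda^{1/2}$, where $\Lambda=\operatorname{diag}(\lambda_1\ge\dots\ge\lambda_p)$. The assumptions are those of [1], with positive constants $\delta,c_0,C_0,\bar c$.

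* **(A1)** $\lambda_{k+1}\le(1-\delta)\lambda_k$ for $k\le m$, and $c_0\le\lambda_k\le C_0$ for $k>m$.
* **(A2)** $p>n$, the numbers $c_j=p/(n\lambda_j)$ are bounded for $1\le j\le m$, and $(p-m)^{-1}\sum_{k>m}\lambda_k=\bar c+o(n^{-1/2})$.
* **(A3)** $Z$ has i.i.d. rows. Its entries are independent, with mean $0$, variance $1$ and sub-Gaussian norm at most $C_0$.

Fix $j\le m$. Let $\ell$ be the $j$th largest eigenvalue of $X'X/n$, and let $\xi$ be a corresponding unit eigenvector whose $j$th coordinate $\xi_j$ is nonnegative. Split $\xi=(\xi_A,\xi_B)\in\mathbb R^m\times\mathbb R^{p-m}$. Put

$$
\gamma=\bar c\,c_j,\qquad
\varepsilon=\frac{\sqrt{p/n}}{\lambda_j}=c_j\sqrt{\frac np}=\sqrt{\frac{c_j}{\lambda_j}},\qquad
\alpha_k=\frac{\sqrt{\lambda_j\lambda_k}}{\lambda_j-\lambda_k}\quad(k\le m,\ k\ne j).
$$

All three are bounded. Let $\kappa_j=\mathbb EZ_{1j}^4$, read as a limit if it depends on $n$. Sums over $k\neq j$ run over $k\le m$, and $\|\cdot\|$ is the Euclidean or operator norm. If $\xi_A=0$, read $\xi_A/\|\xi_A\|$ as $e_j$. If $\xi_B=0$, read $\xi_B/\|\xi_B\|$ as any fixed unit vector.

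As in [1], a term $O_P(\varepsilon)$ inside a limit statement means that the limit holds after adding some random correction of that order.

**Theorem** (Fan and Wang [1, Theorems 3.1 and 3.2]). *Assume (A1)–(A3).*

**(a)** *We have*
$$\sqrt n\,\big(\ell/\lambda_j-1-\gamma+O_P(\varepsilon)\big)\Rightarrow N(0,\kappa_j-1).$$
*The convergence is joint over $j\le m$, with independent limits.*

**(b)** *If $m=1$, then*
$$\frac{2(1+\gamma)}{\gamma}\sqrt n\,\big(\sqrt{1+\gamma}\,\xi_A-1+O_P(\varepsilon)\big)\Rightarrow N(0,\kappa_1-1).$$
*If $m>1$ and $\alpha_k\to\bar\alpha_k$ for each $k\ne j$, then*
$$\sqrt n\Big(\frac{\xi_A}{\|\xi_A\|}-e_j+O_P(\varepsilon)\Big)\Rightarrow N_m\Big(0,\sum_{k\ne j}\bar\alpha_k^2e_ke_k'\Big).$$

**(c)** *Let $Z$ be Gaussian and $D_0=\operatorname{diag}(\sqrt{\bar c/\lambda_k})_{k>m}$. There is a random vector $h$, uniform on the unit sphere of $\mathbb R^{p-m}$, such that*
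$$\Big\|D_0\frac{\xi_B}{\|\xi_B\|}-h\Big\|=O_P\big(\sqrt{n/p}\big)+o_P(n^{-1/2}).$$
*Moreover,*
$$\|\xi_B\|_\infty=O_P\Big(\frac{p}{n\lambda_j^{3/2}}+\sqrt{\frac{\log p}{n\lambda_j}}\Big).$$

**(d)** *We have*
$$
\begin{aligned}
\|\xi_A\|&=(1+\gamma)^{-1/2}+O_P(\varepsilon+c_jn^{-1/2}),\\
\|\xi_B\|&=\sqrt{\gamma/(1+\gamma)}+O_P\big(\lambda_j^{-1/2}+\sqrt{c_j/n}\big),\\
\xi_j&=(1+\gamma)^{-1/2}+O_P(\varepsilon+c_jn^{-1/2})+O_P(n^{-1})\mathbf 1_{\{m>1\}}.
\end{aligned}
$$

## 2. Previous work and what is new

Anderson [2] treated fixed $p$. Paul [3] treated Gaussian data with fixed spikes and $p$ proportional to $n$. Shen, Shen, Zhu and Marron [4] found the first-order limits in the present regime. Their work, that of Yata and Aoshima [5], and [1] all pass to the $n\times n$ Gram matrix and replace its noise part by a multiple of the identity. We use this idea too.

Later results are sharper or more general in several respects, but none of the following contains the theorem.

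* Cai, Han and Pan [6] prove eigenvalue limit laws and eigenvector consistency under fourth moments, assuming $c_j\to0$.
* Diaconu [7] and Bao, Ding, Wang and Wang [8] assume $p\asymp n$.
* Jirak and Wahl [9] give linear expansions under a relative rank condition that excludes $c_j\asymp1$.
* Seo [10] obtains first-order limits from local laws when $p$ is of the order of a power of $n$.
* Dinh, Le and Ho [11] give a Schur complement reduction for comparable leading eigenvalues and effective rank small relative to $n$.

The only proof of the whole statement that I know is Fan and Wang's. The table compares it with ours, using the numbering of their arXiv version.

| Part | Proof in [1] | Proof here |
|---|---|---|
| Noise bound | Lemma 6.1, proof omitted | Standard net argument, included |
| Eigenvalues | Anderson's proof and cofactor expansions, adapted to unequal rates (Lemma 6.2) | Row $j$ of identity $(\star)$ |
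| Direction of $\xi_A$ | Reduced resolvent, four-term remainder, characteristic functions (Lemmas 6.4, 6.5) | The other rows of $(\star)$ |
| Norms | Separate arguments for $m=1$ and $m>1$ (Lemma 6.6) | Their $m=1$ identity, used for all $m$ |
| $\xi_B$ | A rescaled second data set, Paul's invariance result, Davis–Kahan | Conditioning on the spiked columns |

**The new step is the choice of unknowns.** In the coordinates of $\xi_A$, the sampling error $W$ of the spiked block enters as the matrix $(\sqrt{\lambda_k\lambda_l}\,W_{kl}/\lambda_j)_{k,l\le m}$. Its norm need not be small when $\lambda_1\gg\lambda_j$. We instead expand the Gram eigenvector in the spiked columns of $Z$. In the equation for these coefficients the error is $W$ itself, and the spikes occur only on the diagonal. One substitution then solves the equation to the required accuracy.

The proof uses only the min–max principle (including Weyl's inequality), Lyapunov's central limit theorem, and two textbook facts stated in Section 4. It also gives two improvements on [1]:

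* The max-norm bound in (c) holds without Gaussianity.
* If $\lambda_j\to\infty$, the correction in (a) is only $O_P(\varepsilon^2)$, and the correction in (b) for $m>1$ can be deleted. This is shown in Section 6, which is not needed for the theorem.

## 3. The identity

The following lemma is deterministic. Its implied constants depend only on $m$ and $\delta$.

**Lemma.** *Let $\lambda_1,\dots,\lambda_m>0$ satisfy $\lambda_{k+1}\le(1-\delta)\lambda_k$ for $k<m$. Let $Y=(y_1,\dots,y_m)$ be an $n\times m$ matrix with $n\ge m$, and let $F$ be a symmetric $n\times n$ matrix. Put*
$$W=Y'Y-I,\qquad w=\|W\|,\qquad f=\|F\|/\lambda_j,\qquad\eta=w+f.$$
*Then the $j$th largest eigenvalue $\mu$ of $\sum_{k\le m}\lambda_ky_ky_k'+F$ satisfies*
$$|\mu/\lambda_j-1|\le\eta.\tag{1}$$
*Suppose that $\eta$ is below a sufficiently small constant. Let $u$ be a unit eigenvector for $\mu$ with $\langle y_j,u\rangle\ge0$, and define $a_k=\lambda_k\langle y_k,u\rangle/\mu$ and $r=Fu/\mu$. Then*
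$$u=Ya+r,\qquad a=e_j+O(\eta),\qquad\|r\|=O(f),\tag{2}$$
$$\frac{\mu}{\lambda_j}=1+W_{jj}+O(w^2+f),\tag{3}$$
$$\frac{a_k}{a_j}=\frac{\lambda_k}{\lambda_j-\lambda_k}\big(W_{jk}+O(w^2+f)\big)\qquad(k\ne j).\tag{4}$$

*Proof.* Let $\Lambda_A=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$. The top $m$ eigenvalues of $Y\Lambda_AY'$ are the eigenvalues of $\Lambda_A^{1/2}Y'Y\Lambda_A^{1/2}$. This matrix lies between $(1-w)_+\Lambda_A$ and $(1+w)\Lambda_A$ in the semidefinite order. By min–max, its $j$th eigenvalue is within $w\lambda_j$ of $\lambda_j$ (this is Ostrowski's classical argument). Weyl's inequality now gives (1).

For $k\ne j$ we have $|\lambda_j-\lambda_k|\ge\delta\max(\lambda_j,\lambda_k)$. Thus, for small $\eta$, (1) yields
$$\frac{\lambda_k}{\mu-\lambda_k}=\frac{\lambda_k}{\lambda_j-\lambda_k}\big(1+O(\eta)\big)=O(1).\tag{5}$$

The eigenvector equation, divided by $\mu$, is exactly $u=Ya+r$. By (1), $\|r\|=O(f)$. Since $\|Ya\|^2=(1+O(w))\|a\|^2$, it follows that $\|a\|=1+O(\eta)$.

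Take the inner product of $u=Ya+r$ with $y_k$. Because $\langle y_k,u\rangle=\mu a_k/\lambda_k$, we get
$$\boxed{\ \frac{\mu-\lambda_k}{\lambda_k}\,a_k=(Wa)_k+\langle y_k,r\rangle,\qquad k=1,\dots,m.\ }\tag{$\star$}$$

The right side is $O(\eta)$, since $\|y_k\|^2\le1+w$. By (5), $a_k=O(\eta)$ for $k\ne j$. As $\|a\|=1+O(\eta)$ and $a_j\ge0$, this proves (2).

Substitute (2) into the right side of $(\star)$ and divide by $a_j$:
$$\frac{\mu-\lambda_k}{\lambda_k}\,\frac{a_k}{a_j}=W_{jk}+O(w\eta+f)=W_{jk}+O(w^2+f).$$
For $k=j$ this is (3). For $k\neq j$, multiplying by (5) gives (4). ∎

## 4. The probabilistic inputs

Let $z_1,\dots,z_p$ be the columns of $Z$. From now on,
$$Y=\frac{(z_1,\dots,z_m)}{\sqrt n},\qquad Z_B=(z_{m+1},\dots,z_p),$$
$$b=\frac1n\sum_{k>m}\lambda_k,\qquad F=\frac1n\sum_{k>m}\lambda_k(z_kz_k'-I).$$
Then $Y$ is independent of $Z_B$ and $F$, and
$$XX'/n=\sum_{k\le m}\lambda_ky_ky_k'+F+bI.$$
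In particular, $\ell=\mu+b$.

**The spiked columns.** The matrix $W=Y'Y-I$ is an average of $n$ i.i.d. centred matrices with entries $Z_{ik}Z_{il}-\mathbf 1_{\{k=l\}}$. The entries with $k\le l$ are uncorrelated and have bounded fourth moments. Lyapunov's theorem gives
$$\sqrt n\,W_{kk}\Rightarrow N(0,\kappa_k-1),\qquad\sqrt n\,W_{kl}\Rightarrow N(0,1)\quad(k<l),\tag{6}$$
jointly and with independent limits. Hence $w=O_P(n^{-1/2})$.

**The other columns.** We use two standard facts [12, Lemmas 5.2, 5.4, 5.5 and 5.9].

* **(S)** There is $K=K(C_0)$ such that $\mathbb E\exp(\langle z_k,x\rangle^2/K)\le2$ for every $k$ and every unit vector $x$.
* **(N)** There is a set of at most $9^n$ unit vectors in $\mathbb R^n$ such that, for every symmetric $M$, the maximum of $|x'Mx|$ over this set is at least $\|M\|/2$.

Fix a unit vector $x$. Then $n\,x'Fx$ is the sum of the independent centred variables $T_k=\lambda_k(\langle z_k,x\rangle^2-1)$, $k>m$. By (S) and the inequality $e^s\le1+s+s^2e^{|s|}$, there are constants $t_0,C>0$ such that $\mathbb Ee^{tT_k}\le e^{Ct^2}$ for $|t|\le t_0$. Since $p>n$, we may apply Markov's inequality with $t=\pm t_0\sqrt{n/p}$. This gives
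$$\mathbb P\big(|x'Fx|>L\sqrt{p/n}\big)\le2\exp(Ct_0^2n-Lt_0n).$$
For a large constant $L$, a union bound over the set in (N) shows that
$$\|F\|=O_P\big(\sqrt{p/n}\big),\qquad\text{that is,}\qquad f=O_P(\varepsilon).\tag{7}$$
Since $c_0Z_BZ_B'\preceq n(bI+F)$, we also have
$$\|Z_B\|=O_P(\sqrt p).\tag{8}$$

## 5. Proof of the theorem

Let $\rho=|nb/(\bar cp)-1|+1/n$. By (A2), $\rho=o(n^{-1/2})$. Also $b/\lambda_j=\gamma+O(\gamma\rho)$. We prove five estimates, of which only the last assumes Gaussian data:

$$\ell/\lambda_j=1+\gamma+W_{jj}+O_P(\varepsilon+\rho),\tag{E1}$$
$$\xi_A/\|\xi_A\|=e_j+\sum_{k\ne j}\alpha_kW_{jk}e_k+O_P(\varepsilon+1/n),\tag{E2}$$
$$(1+\gamma)\|\xi_A\|^2=1+\frac{\gamma}{1+\gamma}W_{jj}+O_P(\varepsilon+\gamma\rho),\tag{E3}$$
$$\|\xi_B\|_\infty=O_P\Big(\varepsilon\sqrt{c_j}+\sqrt{\log p/(n\lambda_j)}\Big),\tag{E4}$$
$$D_0\xi_B/\|\xi_B\|=h+O_P\big(\sqrt{n/p}+\rho\big).\tag{E5}$$

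**Reduction to $\varepsilon\to0$.** A sequence is tight if each of its subsequences has a tight further subsequence. So we may assume that $\varepsilon$ either tends to $0$ or is bounded away from $0$.

In the second case, $c_j\ge\varepsilon$ and $\sqrt{n/p}=\varepsilon/c_j$ are bounded away from $0$, and hence so are all five error rates. Every other term in (E1)–(E5) is $O_P(1)$; for $\ell/\lambda_j$ this follows from (1). The estimates therefore hold. This case includes bounded spikes.

Now let $\varepsilon\to0$. By (6) and (7), $\eta=o_P(1)$. With probability tending to one, $\ell\ge\mu\ge\lambda_j/2$ and the Lemma applies to the unit eigenvector $u=X\xi/\sqrt{n\ell}$. Its error term is $w^2+f=O_P(\varepsilon+1/n)$. The inverse relation $\xi=X'u/\sqrt{n\ell}$ gives
$$\xi_k=\sqrt{\frac{\lambda_k}{n\ell}}\,\langle z_k,u\rangle\quad(k\le p),\qquad\ell\,\|\xi_B\|^2=b+u'Fu.\tag{9}$$
In particular, the sign conventions for $\xi$ and $u$ agree.

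**Proof of (E1).** Add $b/\lambda_j$ to (3).

**Proof of (E2).** For $k\le m$ with $k\ne j$, (9) and (4) give
$$\frac{\xi_k}{\xi_j}=\sqrt{\frac{\lambda_j}{\lambda_k}}\,\frac{a_k}{a_j}=\alpha_k\big(W_{jk}+O_P(\varepsilon+1/n)\big).\tag{10}$$
Summing squares shows that $\|\xi_A\|/\xi_j=1+O_P(\varepsilon^2+1/n)$, and (E2) follows.

**Proof of (E3).** By (9), (7), (E1) and $W_{jj}^2=O_P(1/n)$,
$$\|\xi_B\|^2=\frac{\gamma+O_P(\varepsilon+\gamma\rho)}{1+\gamma+W_{jj}+O_P(\varepsilon+\rho)}=\frac{\gamma}{1+\gamma}-\frac{\gamma W_{jj}}{(1+\gamma)^2}+O_P(\varepsilon+\gamma\rho).$$
Now use $\|\xi_A\|^2=1-\|\xi_B\|^2$.

**Proof of (E4).** Condition on $Y$. For $k\le m$, (S) and a union bound give
$$\mathbb P\big(\|Z_B'y_k\|_\infty^2>2K\|y_k\|^2\log p\big)\le2/p.$$
Hence, by (2), (7) and (8),
$$\|Z_B'u\|_\infty\le\sum_{k\le m}|a_k|\,\|Z_B'y_k\|_\infty+\|Z_B\|\,\|r\|=O_P\big(\sqrt{\log p}+\varepsilon\sqrt p\big).$$
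By (9), $\|\xi_B\|_\infty\le\sqrt{2C_0/(n\lambda_j)}\,\|Z_B'u\|_\infty$, which proves (E4).

**Proof of (E5).** Let $Z$ be Gaussian, and define
$$v=y_j+\sum_{k\ne j}\frac{\lambda_k}{\lambda_j-\lambda_k}W_{jk}\,y_k,\qquad g=\frac{Z_B'v}{\|v\|},\qquad h=\frac g{\|g\|}.$$
The vector $v$ depends only on $Y$. It is almost surely nonzero, since $Y$ has full column rank. Therefore $g\sim N(0,I_{p-m})$, the vector $h$ is exactly uniform on the sphere, and $\|g\|/\sqrt p=1+O_P(p^{-1/2})$.

By (2) and (4), $u/a_j=v+O_P(\varepsilon+1/n)$. Normalizing gives $u=v/\|v\|+O_P(\varepsilon+1/n)$. By (8),
$$\frac{Z_B'u}{\sqrt p}=h+O_P\big(\varepsilon+1/n+p^{-1/2}\big)=h+O_P\big(\sqrt{n/p}+\rho\big).$$

Put $q=D_0\xi_B/\|\xi_B\|$, so that $\|q\|\le\sqrt{\bar c/c_0}$. By (9) and (7), $Z_B'u/\sqrt p=\sigma q$, where $\sigma\ge0$ and
$$\sigma^2=\frac{n(b+u'Fu)}{\bar cp}=1+O_P\big(\sqrt{n/p}+\rho\big).$$
Since $\|q-\sigma q\|\le\|q\|\,|\sigma^2-1|$, (E5) follows.

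**Conclusion.** The five estimates now hold with no restriction on $\varepsilon$.

Part (a) and the case $m>1$ of (b) follow from (E1), (E2), (6) and $\sqrt n\rho\to0$. Part (c) is (E4) and (E5), because $\varepsilon\sqrt{c_j}=p/(n\lambda_j^{3/2})$.

Apply the inequality $|\sqrt{1+x}-1-x/2|\le x^2/2$, valid for $x\ge-1$, to (E3):
$$\sqrt{1+\gamma}\,\|\xi_A\|=1+\frac{\gamma}{2(1+\gamma)}W_{jj}+O_P(\varepsilon)+O_P(\gamma\rho).$$
With (6), this gives the case $m=1$ of (b), where $\xi_A=\|\xi_A\|$. The last term is still $o_P(1)$ after multiplication by $\sqrt n/\gamma$, even if $\gamma\to0$. The same display gives the first line of (d) for every $m$.

For the second line of (d), apply $|\sqrt x-\sqrt y|\le|x-y|/\sqrt y$ with $x=\|\xi_B\|^2$ and $y=\gamma/(1+\gamma)\asymp c_j$. By (E3), $|x-y|=O_P(\varepsilon+c_jn^{-1/2})$, and $\varepsilon/\sqrt{c_j}=\lambda_j^{-1/2}$.

For the third line, write
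$$\xi_j=\|\xi_A\|\Big(1-\frac12\Big\|\frac{\xi_A}{\|\xi_A\|}-e_j\Big\|^2\Big).$$
The squared distance is $0$ if $m=1$, and is $O_P(\varepsilon^2+1/n)$ by (E2) otherwise. This completes the proof. ∎

## 6. Removing the correction

The corrections $O_P(\varepsilon)$ in (a) and in the second part of (b) are guaranteed to be negligible only when $\lambda_j\gg\sqrt p$. They come from bounding $\langle y_k,r\rangle$ in $(\star)$ by Cauchy–Schwarz. We can do better by separating the scalar part of a quadratic form, a standard device used in [3, 6, 11].

**Proposition.** *Assume (A1)–(A3) and $\lambda_j\to\infty$. Then*
$$\frac{\ell}{\lambda_j}=1+\gamma+W_{jj}+O_P(\varepsilon^2+\rho),\qquad
\frac{\xi_A}{\|\xi_A\|}=e_j+\sum_{k\ne j}\alpha_kW_{jk}e_k+o_P(n^{-1/2}).$$
*In particular, the limit in (b) for $m>1$ holds with no correction.*

When $c_j\to0$, an eigenvalue correction of order $\varepsilon^2$ was obtained in [6].

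*Proof.* Here $\varepsilon=\sqrt{c_j/\lambda_j}\to0$, so $2\|F\|\le\mu$ with probability tending to one. Iterating $u=Ya+Fu/\mu$ gives
$$Y'r=\sum_{s\ge1}\mu^{-s}\,Y'F^sY\,a.$$

Write $Y'F^sY=\tau_sI+\Delta_s$, where $\tau_s=n^{-1}\operatorname{tr}F^s$. For a fixed symmetric matrix $M$, the form $z_k'Mz_l$ has mean $\mathbf 1_{\{k=l\}}\operatorname{tr}M$ and variance at most $C\operatorname{tr}M^2\le Cn\|M\|^2$. Since $Y$ is independent of $F$,
$$\mathbb E\big(\|\Delta_s\|\,\big|\,F\big)\le C\|F\|^s/\sqrt n.$$
Therefore $R=\sum_{s\ge1}(2\|F\|)^{-s}\|\Delta_s\|$, read as $0$ if $F=0$, has mean $O(n^{-1/2})$. Also $\sum_s\mu^{-s}\|\Delta_s\|\le2\|F\|R/\mu$. Hence
$$Y'r=\theta a+O_P(\varepsilon/\sqrt n),\qquad\text{where }\theta=\sum_{s\ge1}\mu^{-s}\tau_s.$$
The variable $\tau_1$ is centred with variance $O(p/n^3)$, and $|\tau_s|\le\|F\|^s$. So $\theta=O_P(\varepsilon/n+\varepsilon^2)$.

Using (2), identity $(\star)$ now reads
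$$\frac{\mu-(1+\theta)\lambda_k}{\lambda_k}\,\frac{a_k}{a_j}=W_{jk}+O_P\big(\varepsilon/\sqrt n+1/n\big).$$
Row $j$ gives the first claim, since $\varepsilon/\sqrt n\le\varepsilon^2+1/n$. For $k\ne j$, separation of the spikes gives $\mu-(1+\theta)\lambda_k=(\lambda_j-\lambda_k)(1+o_P(1))$. Thus (10) holds with error $o_P(n^{-1/2})$, and normalizing gives the second claim. ∎
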